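\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newcommand\kk{\Bbbk}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\cA{\mathcal{A}}
\newcommand\cU{\mathcal{U}}
\newcommand\fg{\mathfrak{g}}
\newcommand\Cl{\mathrm{Cl}}
\newcommand\cyc[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

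\begin{document}

\title{Centers of cyclotomic wreath product algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the map from the center of an affine wreath product algebra to the center of a cyclotomic quotient, for an arbitrary Frobenius superalgebra. We give a basis of its image and determine exactly the first rank in which it is not surjective. In particular, it is always surjective when the Frobenius superalgebra is symmetric. For cyclotomic Sergeev algebras of even level we determine the whole center, answering a question left open by Ruff and by Li and Shi. Here the even center can be strictly larger than the algebra of symmetric polynomials in the squares of the polynomial generators, and we say precisely when this happens.
\end{abstract}

\subjclass[2020]{Primary: 20C08; Secondary: 16S35, 16W55}
\keywords{Wreath product algebra, Frobenius algebra, Sergeev algebra, cyclotomic quotient, center, cocenter}

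\maketitle
\tableofcontents

\section{Introduction}

To a Frobenius superalgebra $F$, Savage \cite{Sav} attached the affine wreath product algebras $\cA_n(F)$ and their cyclotomic quotients $H_n^\chi(F)$. He computed the center of $\cA_n(F)$, and proved that $H_n^\chi(F)$ has the expected basis and is a Frobenius superalgebra. Results of the latter kind have since been extended to a larger class of algebras by Mathas and Stroppel \cite{MS}. The center of $H_n^\chi(F)$ was left undetermined; see \cite[Rem.~6.14]{Sav}. The basic question is whether the natural map
\begin{equation}\label{eq:map}
 Z(\cA_n(F))\to Z(H_n^\chi(F))
\end{equation}
is surjective. The closest earlier results are the following.
\begin{enumerate}
\item For $F=\kk$, Brundan \cite{Bru} proved surjectivity. The analogous conjecture for Ariki--Koike algebras was recently proved by Hu, Mathas, Shi, and Webster \cite{HMSW}.
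\item When $F$ is the Clifford superalgebra $\Cl$, the algebras $H_n^\chi(F)$ are the cyclotomic Sergeev algebras. Ruff \cite{Ruf} proved that, in odd level, the image of \eqref{eq:map} is the even center. He observed that his method does not decide the case of even level.
\item Li and Shi \cite{LS} bounded the dimension of the even center of the cyclotomic Sergeev algebras of even level from above. They record the determination of this dimension as an open problem.
\end{enumerate}

In the current paper we extend Savage's description of the center to the cyclotomic quotients, for all $F$. We work over an algebraically closed field of characteristic not two. Let $d$ be the level and let $\theta$ be the order of the Nakayama automorphism of $F$.

After recalling background in Section~\ref{sec:prelim}, we assemble the duals of the centers, for all $n$, into a cyclic module over a single algebra in Section~\ref{sec:cocenter}. In Section~\ref{sec:image} we find a basis of the image of \eqref{eq:map} (Theorem~\ref{theo:image}). Its dimension depends on $\chi$ only through $d$. If $\gcd(d,\theta)=1$, and so for every symmetric $F$, the image is the whole center (Corollary~\ref{cor:coprime}). In Section~\ref{sec:obstruction} we identify the obstructions to surjectivity in general.

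Section~\ref{sec:Sergeev} treats the Sergeev algebras. Suppose $\chi=g(x^2)$ has degree $2m$, and let $i\ge0$ be the least integer with $g(i(i+1))=0$. If there is no such integer, then \eqref{eq:map} is surjective. Otherwise, with $\varpi$ recording parity, we prove that
\begin{equation}\label{eq:main}
 \sum_{n\ge0}\gdim Z(H_n^\chi(\Cl))\,q^n
 =\prod_{k\ge1}\frac1{(1-q^k)^m}\ \sum_{j\ge0}\varpi^jq^{ij+j(j+1)/2},
\end{equation}
and we give a basis of the dual space (Theorem~\ref{theo:Sergeev}). The image of \eqref{eq:map} accounts for the term $j=0$ only. Thus the analog of the theorems of Brundan and Ruff is false in even level: it fails for the even center exactly when $n\ge 2i+3$. We also compute the supercocenter in odd level, and classify the blocks in even level.

Finally, in Section~\ref{sec:criterion} we give, for arbitrary $F$, an explicit necessary and sufficient condition for \eqref{eq:map} to be surjective for all $n\le N$ (Theorem~\ref{theo:criterion}). What remains open is described in Section~\ref{sec:future}.

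Several ingredients come from earlier work. The leading term argument in Lemma~\ref{lem:indep} is adapted from \cite{Bru}. Centers are studied through cocenters in \cite{SVV,LS}, and Virasoro-type relations in cocenters of Hecke-type algebras appear in \cite{CLLS,OR,RS}. The polynomial argument in Lemma~\ref{lem:upper} is in the style of \cite{FS}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\kk$ is an algebraically closed field of characteristic not two. Algebras are superalgebras, $\bar a$ is the parity of $a$, and $Z(\cdot)$ is the supercenter. We ignore any $\Z$-gradings. We put $\gdim V=\dim V_{\bar0}+\varpi\dim V_{\bar1}$, where $\varpi^2=1$, and we write $E\wr S_n=E^{\otimes n}\rtimes S_n$. For $a\in E$, the element $a_i\in E^{\otimes n}$ is $a$ placed in the $i$-th factor. The transposition of $i$ and $j$ is $s_{i,j}$, and $s_i=s_{i,i+1}$.

\subsection{Definitions}

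Let $F$ be a Frobenius superalgebra with even trace $\tr$ and Nakayama automorphism $\psi$, so that $\tr(fg)=(-1)^{\bar f\bar g}\tr(g\psi(f))$. As in \cite{Sav}, the order $\theta$ of $\psi$ is finite and nonzero in $\kk$. Fix a homogeneous basis $B$, with left dual basis given by $\tr(b^\vee b')=\delta_{b,b'}$. Let $F_\psi$ be the subalgebra fixed by $\psi$, and put
\[
 F^{(k)}=\{f\in F\mid gf=(-1)^{\bar f\bar g}f\psi^k(g)\text{ for all }g\in F\},\qquad F_\psi^{(k)}=F^{(k)}\cap F_\psi.
\]
Let $R=\kk[x]\ltimes F$, where $x$ is even and $fx=x\psi(f)$. The algebra $\cA_n=\cA_n(F)$ is generated by $R^{\otimes n}$ and $S_n$, subject to
\[
 \pi f_i=f_{\pi(i)}\pi,\qquad s_ix_j=x_js_i\quad(j\ne i,i+1),\qquad s_ix_i=x_{i+1}s_i-t_{i,i+1},
\]
where $t_{i,j}=\sum_{b\in B}b_ib_j^\vee$. It follows that $s_ix_{i+1}=x_is_i+t_{i+1,i}$ and
\begin{equation}\label{eq:power}
 x_{i+1}^d=s_ix_i^ds_i+t^{(d)}_{i,i+1}s_i,\qquad\text{where } t^{(d)}_{i,j}=\sum_{b\in B}\sum_{r=0}^{d-1}b_ix_i^rx_j^{d-1-r}b_j^\vee.
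\end{equation}

Let $\chi\in R$ be a product of factors $x^k-a$, with $1\le k\le\theta$ and $a\in F_\psi^{(k)}$ even. This is the setting in which the cyclotomic quotients are defined for all $n$ at once \cite[\S6.5]{Sav}. The degree $d\ge1$ of $\chi$ is the \emph{level}. We have
\[
 \chi=\sum_{r=0}^dx^r\alpha_r,\qquad\alpha_r\in F_\psi^{(d-r)},\quad\alpha_d=1.
\]
Let $J_n\subseteq\cA_n$ be the ideal generated by $\chi_1$, let $H_n=H_n^\chi(F)=\cA_n/J_n$, and let $Z_n^\circ$ be the image of \eqref{eq:map}. Let $\Psi$ be the automorphism of $\cA_n$ that is $\psi^{\otimes n}$ on $F^{\otimes n}$ and fixes the $x_i$ and $S_n$. It preserves $J_n$. Set $\nu=\Psi^d$.

\subsection{Known structure theory}

We filter $\cA_n$ and $H_n$ by polynomial degree in the $x_i$.

\begin{theo}[{\cite[Th.~4.6, 4.14, 6.11, 6.15, and Prop.~4.20]{Sav}}]\label{theo:Savage}\leavevmode
\begin{enumerate}
\item The elements $x_1^{r_1}\dotsm x_n^{r_n}\mathbf b\pi$, with $\mathbf b\in B^{\otimes n}$ and $\pi\in S_n$, form a basis of $\cA_n$. Those with all $r_i<d$ form a basis of $H_n$. Thus $\gr\cA_n=R\wr S_n$ and $\gr H_n=(R/x^dR)\wr S_n$.
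\item We have $Z(\cA_n)=(Z(R)^{\otimes n})^{S_n}$, where $Z(R)=\bigoplus_{r\ge0}x^rF_\psi^{(-r)}$.
\item Let $\tr_\chi\colon H_n\to\kk$ send a basis element to $\tr^{\otimes n}(\mathbf b)$ if $\pi=1$ and all $r_i=d-1$, and to zero otherwise. This is a Frobenius trace with Nakayama automorphism $\nu$.
\item There is a homomorphism $\rho\colon\cA_n\to F\wr S_n$ that is the identity on $F\wr S_n$ and satisfies $\rho(x_i)=-\sum_{j>i}t_{j,i}s_{i,j}$.
\end{enumerate}
\end{theo}

The map $\rho$ is the Jucys--Murphy homomorphism conjugated by the order-reversing automorphism of \cite[\S3.3]{Sav}. Part (a) also holds over commutative ground rings, which we use in two deformation arguments.

\section{Twisted cocenters}\label{sec:cocenter}

In this section we describe the spaces dual to the centers. The \emph{twisted cocenter} of an algebra with an even automorphism $\nu$ is its quotient by the span of the elements $ab-(-1)^{\bar a\bar b}b\nu(a)$. It is enough to let $a$ run over algebra generators. We write $[a]$ for the class of $a$.

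Let $C_n$ be the twisted cocenter of $\cA_n$. The inclusions $\cA_k\otimes\cA_l\subseteq\cA_{k+l}$ make $C=\bigoplus_nC_n$ a filtered algebra, on which $\Psi$ acts diagonalizably. Let $I_n\subseteq C_n$ be the image of $J_n$, which is also the image of $\chi_1\cA_n$. Then $I=\bigoplus_nI_n$ is a right ideal, and $M_n=C_n/I_n$ is the twisted cocenter of $H_n$. By Theorem~\ref{theo:Savage}(c), we have an isomorphism
\begin{equation}\label{eq:dual}
 Z(H_n)\xrightarrow{\ \sim\ }M_n^*,\qquad z\mapsto\tr_\chi(z\,\cdot\,).
\end{equation}

\subsection{Wreath products}

Let $\sigma_k=s_1s_2\dotsm s_{k-1}$, the cycle $1\mapsto2\mapsto\dotsb\mapsto k\mapsto1$. The following lemma is standard.

\begin{lem}\label{lem:wreath}
Let $E$ be an algebra with an even automorphism $\nu$. Let $E_{[k]}$ be the quotient of $E$ by the span of all $au-(-1)^{\bar a\bar u}u\nu^k(a)$ and all $u-\nu(u)$. The direct sum of the twisted cocenters of the algebras $E\wr S_n$ is the free supercommutative algebra on $\bigoplus_{k\ge1}E_{[k]}$, with $u\in E_{[k]}$ corresponding to $[u_1\sigma_k]$.
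\end{lem}

\begin{proof}
The relations coming from $E^{\otimes n}$ preserve each summand $E^{\otimes n}\pi$, and those coming from $S_n$ amount to taking coinvariants for conjugation. For $n=k$ and $\pi=\sigma_k$, the first relations read $[a_iy\sigma_k]=\pm[y\nu(a)_{i+1}\sigma_k]$, with indices modulo $k$. Hence
\begin{equation}\label{eq:collapse}
 (y^1\otimes\dotsb\otimes y^k)\sigma_k\mapsto\pm\,\nu^{1-k}(y^k)\dotsm\nu^{-1}(y^2)\,y^1,
\end{equation}
with the Koszul sign, identifies the quotient with $E$ modulo the elements $au-(-1)^{\bar a\bar u}u\nu^k(a)$. Conjugation by $\sigma_k$ acts on it as $\nu^{-1}$. For general $\pi$ we get the tensor product of these spaces over the cycles of $\pi$. The centralizer of $\pi$ is generated by its cycles and by permutations of cycles of equal length, and the lemma follows.
\end{proof}

\subsection{Generators}

For $k\ge1$, define
\begin{equation}\label{eq:W}
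 W_k=\bigoplus_{\zeta^d=1,\ \zeta\ne1}\{w\in F^{(1-kd)}\mid\psi(w)=\zeta w\}.
\end{equation}
Take $E=R$ in Lemma~\ref{lem:wreath}. In polynomial degree $r$, the relations in $R_{[k]}$ are
\[
 x^rgf=(-1)^{\bar f\bar g}x^rf\psi^{kd-r}(g),\qquad x^rf=x^r\psi^d(f),\qquad\text{and, if }r>0,\quad x^rf=x^r\psi(f).
\]
The functional $x^rf\mapsto\tr(fw)$ respects the first relation if and only if $w\in F^{(r+1-kd)}$. So the dual of the degree $r$ part of $R_{[k]}$ is
\begin{equation}\label{eq:colors}
 F_\psi^{(r+1-kd)}\ \text{ if }r>0,\qquad\qquad F_\psi^{(1-kd)}\oplus W_k\ \text{ if }r=0.
\end{equation}

For $a\in R$ put $\cyc ak=[a_1\sigma_k]\in C_k$. Choose a basis of $R_{[k]}$ consisting of elements $x^rf$, with $f$ a homogeneous eigenvector of $\psi$. We call the corresponding $\cyc{x^rf}k$ the \emph{generators} of length $k$. A generator is \emph{regular} if $\psi(f)=f$, and \emph{exceptional} otherwise. The exceptional generators of length $k$ have $r=0$ and correspond to a basis of $W_k^*$. Let $K\subseteq C$ be the right ideal that the exceptional generators generate.

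\begin{lem}\label{lem:span}\leavevmode
\begin{enumerate}
\item The algebra $\gr C$ is supercommutative. For any ordering of the generators, the ordered monomials with no repeated odd factor span $C$.
\item Every $\Psi$-eigenvector in $C$ with eigenvalue $\ne1$ lies in $K$, and also in the left ideal generated by the exceptional generators.
\item The monomials in the generators with $r<d$ span $C/I$. The monomials in the regular generators with $r<d$ span $C/(I+K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\gr\cA_n=R\wr S_n$, the algebra $\gr C$ is a quotient of the algebra of Lemma~\ref{lem:wreath}. This gives (a). A monomial with eigenvalue $\ne1$ has an exceptional factor, and we may order the exceptional generators first or last. This gives (b). Finally, $\gr I$ and $\gr(I+K)$ are ideals of $\gr C$. For $r\ge d$ they contain the leading term of $\cyc{\chi x^{r-d}f}k$, which is that of $\cyc{x^rf}k$. This gives (c).
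\end{proof}

\section{The image of the affine center}\label{sec:image}

In this section we find a basis of $Z_n^\circ$ and characterize this space under \eqref{eq:dual}.

Choose a basis $\cU$ of $Z(R)$ that contains $1$ and consists of elements $x^rf$ with $f$ homogeneous. Put $\wt(x^rf)=\lfloor r/d\rfloor+1$. Let $\mathcal M_n$ be the set of multisets $\mu=\{u^1,\dotsc,u^h\}$ of elements of $\cU\setminus\{1\}$ in which no odd element is repeated and $\wt\mu:=\sum_a\wt u^a\le n$. Define
\[
 m_\mu=\sum u^1_{i_1}\dotsm u^h_{i_h},
\]
summing over distinct $i_1,\dotsc,i_h$ such that $i_a<i_b$ whenever $a<b$ and $u^a=u^b$. By Theorem~\ref{theo:Savage}(b), we have $m_\mu\in Z(\cA_n)$.

\begin{lem}\label{lem:indep}
The elements $m_\mu$, $\mu\in\mathcal M_n$, are linearly independent in $H_n$.
\end{lem}

\begin{proof}
Let $E=R/x^dR$. By \eqref{eq:power} and induction on $i$, the element $x_i^d\in H_n$ has filtered degree at most $d-1$, and its image in that degree of $E\wr S_n$ is
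\[
 Y_i=-(x^{d-1}\alpha_{d-1})_i+\sum_{j<i}t^{(d)}_{j,i}s_{j,i}.
\]
For $u=x^rf\in\cU$ of weight $k$, put $\hat u=x^{r-(k-1)d}f\in E$. The $\hat u$ with $u$ of a given weight are linearly independent. The element $u_i$ has filtered degree at most $r-k+1$, with image $\hat u_iY_i^{k-1}$. This assigns to each $m_\mu$ a degree and an image $\hat m_\mu\in E\wr S_n$, and it suffices to show that the $\hat m_\mu$ are linearly independent.

Suppose we have a nontrivial relation. Among the $\mu$ occurring, choose $\mu_0$ of largest weight $w$. Choose a permutation $\pi$ of $\{1,\dotsc,w\}$ whose cycle lengths are the weights of the elements of $\mu_0$. Define $\varepsilon\colon E\to\kk$ by $\varepsilon(fx^r)=\delta_{r,d-1}\tr(f)$, so that $\varepsilon$ applied to the $j$-th factor of $t^{(d)}_{j,i}$ gives $1$. Let $\Theta$ be the linear map on $E\wr S_n$ that takes the coefficient of $\pi$, projects to $E/\kk1$ at each fixed point of $\pi$ in $\{1,\dotsc,w\}$, and applies $\varepsilon$ at each point that is not the largest in its cycle.

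Expand $\hat m_\mu$ using the formula for $Y_i$. Each term involves at most $\wt\mu$ indices, and $\Theta$ kills it unless it involves all of $1,\dotsc,w$. So a surviving term has $\wt\mu=w$, uses only the summands $t^{(d)}_{j,i}s_{j,i}$, and repeats no index. It is then a product, with disjoint supports, of elements
\[
 \hat u_i\,t^{(d)}_{j_1,i}s_{j_1,i}\dotsm t^{(d)}_{j_{k-1},i}s_{j_{k-1},i}
 =\hat u_i\,t^{(d)}_{j_1,i}t^{(d)}_{j_2,j_1}\dotsm t^{(d)}_{j_{k-1},j_{k-2}}\;s_{j_1,i}\dotsm s_{j_{k-1},i}.
\]
The permutation here is a $k$-cycle, and it determines $i$ (its largest point) and $j_1,\dotsc,j_{k-1}$. Applying $\varepsilon$ at $j_{k-1},\dotsc,j_1$ in turn leaves $\hat u$. Hence $\Theta(\hat m_\mu)$ is the signed sum of the tensors $\bigotimes\hat u$, over the distinct ways of assigning the elements of $\mu$ to the cycles of $\pi$ so that weights match lengths. These sums involve disjoint sets of basis tensors for different $\mu$, and the sum for $\mu_0$ is nonempty. This is a contradiction.
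\end{proof}

\begin{lem}\label{lem:killK}
For $z\in Z(\cA_n)$, the functional $\tr_\chi(z\,\cdot\,)$ vanishes on $K_n$.
\end{lem}

\begin{proof}
We may assume $d\ge2$, since otherwise $K=0$. For $a\in\cA_{n-l}$ and $f\in F$, with $l\ge1$, the image of $a\otimes f_1\sigma_l$ in $H_n$ is a combination of basis elements not involving $x_n$. So it has trace zero. Thus $\tr_\chi$ kills the left ideal $K'$ generated by the exceptional generators.

Now let $a\in\cA_l$ and $b\in\cA_{n-l}$ be $\Psi$-eigenvectors, the eigenvalue of $a$ being $\ne1$. Either $b$ or $a\otimes b$ has eigenvalue $\ne1$, so $[a\otimes b]\in K'$ by Lemma~\ref{lem:span}(b). Hence $\tr_\chi(a\otimes b)=0$. Since $z\in Z(R)^{\otimes l}\otimes Z(R)^{\otimes(n-l)}$ and $\psi$ fixes $Z(R)$, the element $z(a\otimes b)$ is a sum of tensors of the same kind.
\end{proof}

\begin{theo}[Basis theorem for the image]\label{theo:image}
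The elements $m_\mu$, $\mu\in\mathcal M_n$, form a basis of $Z_n^\circ$. If $\gdim F_\psi^{(-r)}=e_r+o_r\varpi$, then
\[
 \sum_{n\ge0}\gdim Z_n^\circ\,q^n=\prod_{r\ge0}\frac{(1+\varpi q^{\lfloor r/d\rfloor+1})^{o_r}}{(1-q^{\lfloor r/d\rfloor+1})^{e_r}}.
\]
Under \eqref{eq:dual}, the space $Z_n^\circ$ is the annihilator of $K_n$. In particular, $Z_n^\circ=Z(H_n)$ if and only if $K_n\subseteq I_n$.
\end{theo}

\begin{proof}
The product is the generating function of $\mathcal M_n$, as one sees by padding $\mu$ with copies of $1$ until it has weight $n$. By \eqref{eq:colors}, the regular generators of length $k$ with $r<d$ are equinumerous, in each parity, with the elements of $\cU$ of weight $k$. Therefore Lemmas~\ref{lem:indep}, \ref{lem:killK}, and~\ref{lem:span}(c) give
\[
 |\mathcal M_n|\le\dim Z_n^\circ\le\dim C_n/(I_n+K_n)\le|\mathcal M_n|.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:coprime}
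If $\gcd(d,\theta)=1$, then the $m_\mu$ form a basis of $Z(H_n)$. This applies to every $F$ in level one, and to every level when $F$ is symmetric.
\end{cor}

\begin{proof}
All the $W_k$ are zero, so $K=0$.
\end{proof}

\begin{eg}
Over a field, Corollary~\ref{cor:coprime} recovers Brundan's theorem when $F=\kk$, and Ruff's theorem when $F=\Cl$ and $d$ is odd. When $F$ is the group algebra of a finite group with $h$ conjugacy classes, in any characteristic other than two, the dimension of $Z(H_n)$ is the number of $dh$-multipartitions of $n$.
\end{eg}

\section{Obstructions to surjectivity}\label{sec:obstruction}

In this section we reduce the first failure of surjectivity to a question about $F\wr S_k$.

Let $w\in W_k$. By Lemma~\ref{lem:wreath} for $E=F$, there is a unique functional on the twisted cocenter of $F\wr S_k$ that vanishes on $F^{\otimes k}\pi$ unless $\pi$ is a $k$-cycle, and sends $f_1\sigma_k$ to $\tr(fw)$. We denote it, and also its pullback to $C_k$ along $\rho$, by $\tau_w$. Define
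\[
 \kappa=\inf\{k\ge1\mid\tau_w(I_k)=0\text{ for some nonzero }w\in W_k\}\in\N\cup\{\infty\}.
\]

\begin{prop}\label{prop:kappa}
We have $\kappa=\inf\{n\mid Z_n^\circ\ne Z(H_n)\}$.
\end{prop}

\begin{proof}
If $w\ne0$, then $\tau_w$ is nonzero on some exceptional generator of length $k$. So $\tau_w(I_k)=0$ implies $K_k\not\subseteq I_k$, and hence $Z_k^\circ\ne Z(H_k)$.

Conversely, let $k$ be least with $K_k\not\subseteq I_k$. Let $K^<\subseteq C_k$ be the span of the products $\xi y$, with $y\in C$ and $\xi$ an exceptional generator of length less than $k$. Then $K^<\subseteq I_k$, so some exceptional generator of length $k$ is not in $I_k$. As $I_k$ is $\Psi$-stable, there is a nonzero functional $\tau$ on $C_k$ that kills $I_k$ and the $\Psi$-invariants. Choose $w\in W_k$ so that $\tau_w$ agrees with $\tau$ on the exceptional generators of length $k$.

The functional $\tau_w$ also kills the $\Psi$-invariants. It kills $K^<$, because $\rho$ maps $1\otimes\cA_{k-l}$ into $1\otimes(F\wr S_{k-l})$, so that no $k$-cycle occurs in $\rho(f_1\sigma_l\otimes y)$ for $l<k$. By Lemma~\ref{lem:span}(b), the invariants, $K^<$, and the exceptional generators of length $k$ span $C_k$. So $\tau_w=\tau$, and $\kappa\le k$.
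\end{proof}

\section{Cyclotomic Sergeev algebras}\label{sec:Sergeev}

In this section $F=\Cl$, with odd generator $c$ satisfying $c^2=1$. We have $\psi(c)=-c$ and $t_{i,j}=1+c_ic_j$, and $\chi$ is $g(x^2)$ or $xg(x^2)$ for a monic polynomial $g$ of degree $m$.

In even level $\nu$ is trivial, so $C_n$ is the untwisted supercocenter of $\cA_n$. We use this same algebra $C$ for \emph{all} $\chi$ in this section. We write $M_n^\chi=C_n/I_n$ for the supercocenter of $H_n^\chi$, and $M^\chi=\bigoplus_nM_n^\chi$. The first assertion of Lemma~\ref{lem:span}(c) still holds, with the same proof. The generators of $C$ are the exceptional odd elements $\xi_k=\cyc ck$ and the regular even elements $\cyc{x^r}k$ with $r$ odd. For a strict partition $\lambda$ and an $m$-multipartition $\boldsymbol\mu=(\mu^{(1)},\dotsc,\mu^{(m)})$, put
\[
 v_{\lambda,\boldsymbol\mu}=\prod_{k\in\lambda}\xi_k\ \prod_{a=1}^m\ \prod_{k\in\mu^{(a)}}\cyc{x^{2a-1}}k,
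\]
with the factors in any fixed order.

\begin{theo}\label{theo:Sergeev}\leavevmode
\begin{enumerate}
\item If $\chi=xg(x^2)$, then the $v_{\lambda,\boldsymbol\mu}$ form a basis of $M^\chi$.
\item Let $\chi=g(x^2)$ and $i=\inf\{h\in\N\mid g(h(h+1))=0\text{ in }\kk\}$. Then $M^\chi$ has a basis consisting of those $v_{\lambda,\boldsymbol\mu}$ such that every part of $\lambda$ exceeds $i$ and every part of $\mu^{(m)}$ exceeds the number of parts of $\lambda$. The dual basis under \eqref{eq:dual} is a basis of $\bigoplus_nZ(H_n)$. The dimensions are given by \eqref{eq:main}, where only the term $j=0$ is kept if $i=\infty$.
\end{enumerate}
\end{theo}

The monomials in (b) with $\lambda$ of length $j$ have generating function
\[
 \frac{\varpi^jq^{ij+j(j+1)/2}}{(1-q)\dotsm(1-q^j)}\ \prod_{k>j}\frac1{1-q^k}\ \prod_{k\ge1}\frac1{(1-q^k)^{m-1}},
\]
which is the $j$-th term of \eqref{eq:main}. We first show that they span, and then prove the matching lower bound.

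\subsection{Relations}

Put $\ell_k=\frac12\cyc xk$.

\begin{lem}\label{lem:rel}
The following hold in $C$. We have $\cyc{x^r}k=0$ for even $r$, and
\begin{equation}\label{eq:split}
 \cyc{x^rc}k=-\sum_{l=1}^{k-1}\cyc{x^{r-1}}l\,\xi_{k-l}\qquad(r\ge1).
\end{equation}
Moreover, if $\kk=\C$, then
\begin{equation}\label{eq:Lie}
 \xi_j\xi_k=-\xi_k\xi_j,\qquad[\xi_j,\ell_k]=j\,\xi_{j+k},\qquad[\ell_j,\ell_k]=(j-k)\ell_{j+k}.
\end{equation}
\end{lem}

\begin{proof}
Let $\omega$ be the automorphism of $\cA_n$ that negates the $x_h$ and $s_h$ and fixes the $c_h$. The maps $(-1)^n\omega$ define an automorphism of $C$ that multiplies $\cyc{x^r}k$ by $(-1)^{r+1}$ and $\xi_k$ by $-1$. It agrees with the parity automorphism on generators, hence everywhere. So $\cyc{x^r}k=0$ for even $r$.

Write $\sigma=\sigma_k$ and $\sigma^{(l)}=\sigma_l\otimes\sigma_{k-l}$. The defining relations give
\[
 \sigma x_l=x_{l+1}\sigma-t_{1,l+1}\sigma^{(l)}\quad(l<k),\qquad\sigma x_k=x_1\sigma+\sum_{l=1}^{k-1}t_{l+1,1}\sigma^{(l)}.
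\]
For $a\in R$ we have $\cyc{xa}k=[a_1\sigma x_1]$, and $[a_1x_l\sigma]=[a_1\sigma x_l]$ for $l\ge2$. Moving $x$ once around the cycle, we get
\[
 \cyc{xa-ax}k=\sum_{l=1}^{k-1}[a_1(t_{l+1,1}-t_{1,l+1})\sigma^{(l)}]=-2\sum_{l=1}^{k-1}\cyc{ac}l\,\xi_{k-l}.
\]
The choice $a=x^{r-1}c$ gives \eqref{eq:split}.

The first relation in \eqref{eq:Lie} follows by conjugating by the permutation that exchanges the two cycles. For the others, put $y_a=s_{1,a}x_1s_{1,a}$ (with $y_1=x_1$) and $T_{h,a}=t_{h,a}s_{h,a}$. Then $\pi y_a\pi^{-1}=y_{\pi(a)}$ and $x_a=y_a+\sum_{h<a}T_{h,a}$. Let $n=j+k$, $p=j+1$, and $\gamma=\sigma_j\otimes\sigma_k$. For every $n$-cycle $\pi$ and every $a$, conjugation gives $[c_a\pi]=\xi_n$ and $[y_a\pi]=2\ell_n$.

We have $2\xi_j\ell_k=[c_1x_p\gamma]$ and, after conjugating, $2\ell_k\xi_j=[c_1y_p\gamma]$. Hence
\[
 2[\xi_j,\ell_k]=\sum_{h=1}^j[c_1T_{h,p}\gamma].
\]
Since $T_{h,p}$ commutes with $c_1,\dotsc,c_j$, we can slide $c_1$ along the first cycle. So the $h$-th term is $[c_hT_{h,p}\gamma]=[(c_h+c_p)s_{h,p}\gamma]=2\xi_n$. This proves the second relation.

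Similarly,
\[
 4[\ell_j,\ell_k]=[(y_1y_p-y_py_1)\gamma]+\sum_{h\le j}[y_1T_{h,p}\gamma]-\sum_{h\ge p}[y_pT_{h,1}\gamma].
\]
Conjugating $x_1x_2=x_2x_1$ gives $y_1y_p-y_py_1=T_{1,p}y_1-y_1T_{1,p}$. Thus the right side is a combination of classes $[y_a\pi]$ and $[y_ac_bc_{b'}\pi]$, with $\pi$ an $n$-cycle. Sliding $c_{b'}$ along $\pi$ until it meets $c_b$ shows that each of these is $\pm2\ell_n$. So $[\ell_j,\ell_k]$ is a multiple of $\ell_n$. Bracketing with $\xi_1$ shows that the multiple is $j-k$. Here we use $\xi_{n+1}\ne0$, which follows from Lemma~\ref{lem:wreath} because $H^x_{n+1}=\Cl\wr S_{n+1}$.
\end{proof}

\subsection{The upper bound}

Put $\beta(u)=u(u+1)$.

\begin{lem}\label{lem:eigen}
Every eigenvalue of $x_j^2$ on $H_n^\chi$ has the form $\beta(u+a)$, where $\beta(u)$ is the square of a root of $\chi$ and $a$ is an integer with $|a|<j$.
\end{lem}

\begin{proof}
The case $j=1$ is clear. The intertwiner $\Omega_j$ of \cite[Lem.~4.23]{Sav} satisfies $x_j\Omega_j=\Omega_jx_{j+1}$ and
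\[
 \Omega_j^2=2(x_j^2+x_{j+1}^2)-(x_j^2-x_{j+1}^2)^2.
\]
Let $v$ be a common eigenvector of $x_j^2$ and $x_{j+1}^2$, with eigenvalues $\beta(u')$ and $z$. If $\Omega_jv\ne0$, then $z$ is an eigenvalue of $x_j^2$. Otherwise $\Omega_j^2v=0$, which forces $z=\beta(u'\pm1)$. The result follows by induction.
\end{proof}

\begin{lem}\label{lem:upper}
The monomials listed in Theorem~\ref{theo:Sergeev} span $M^\chi$.
\end{lem}

\begin{proof}
For (a) this is Lemma~\ref{lem:span}(c), so let $\chi=g(x^2)$. We claim that $\xi_k\in I$ for $k\le i$. For such $k$, Lemma~\ref{lem:eigen} shows that $z=x_1^2\dotsm x_k^2$ is invertible in $H_k$; that is, $z\cA_k+J_k=\cA_k$. Since $\rho(z)=0$, no nonzero $\tau_w$ can kill $J_k$. So $\kappa>i$, or $\kappa=i=\infty$. The claim follows from Proposition~\ref{prop:kappa} and Theorem~\ref{theo:image}.

Let $p_l\in\gr C$ be the class of $\cyc{x^{d-1}}l$. By \eqref{eq:split}, the class of $\cyc{\chi c}k\in I$ in filtered degree $d-1$ is $-\sum_lp_l\xi_{k-l}$. It therefore suffices to consider
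\[
 Q=\kk[p_1,p_2,\dotsc]\otimes\Lambda(\xi_k\mid k>i)\Big/\Big(\sum_lp_l\xi_{k-l}\ \Big|\ k\ge1\Big),
\]
where $\xi_k=0$ for $k\le i$. We must show that $Q$ is spanned by the monomials $p_{l_1}\dotsm p_{l_a}\xi_{k_1}\dotsm\xi_{k_j}$ in which all $l_h>j$.

Let $\phi$ be a nonzero functional on the component of $Q$ with given $a$, $j$, and total length. Consider the nonzero polynomial
\[
 \Phi=\sum\phi(p_{l_1}\dotsm p_{l_a}\xi_{k_1}\dotsm\xi_{k_j})\,y_1^{l_1}\dotsm y_a^{l_a}z_1^{k_1}\dotsm z_j^{k_j}
\]
in commuting variables, where the sum is over all tuples of positive indices. The relations of $Q$ say that $\Phi$ vanishes whenever some $y_h$ equals some $z_{h'}$. So $\Phi$ is divisible by $\prod_hy_h\prod_{h,h'}(y_h-z_{h'})$. Its component of lowest degree in the $z$'s is then divisible by $(y_1\dotsm y_a)^{j+1}$. Hence $\phi$ is nonzero on a monomial of the required form.
\end{proof}

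\subsection{Adding roots}

Write $P^\chi_\kk=\sum_n\gdim M_n^\chi\,q^n$. Inequalities between such series are coefficientwise in $q$ and in $1,\varpi$.

\begin{lem}\label{lem:add}
Let $\chi'$ be $x$ or $x^2-\beta(i)$ with $i\in\N$, and let $\chi''=\prod_{h=1}^{r}(x^2-a_h)$ with $a_h\in\kk$. Then
\[
 P_\kk^{\chi'\chi''}\ge P_\C^{\chi'}\prod_{k\ge1}(1-q^k)^{-r}.
\]
\end{lem}

\begin{proof}
Over $\Z[\frac12][a_1,\dotsc,a_r]$, the supercocenter of $H_n^{\chi'\chi''}$ is finitely generated, and it commutes with base change. By semicontinuity we may assume that $\kk=\C$ and that the $a_h$ are algebraically independent. If $r=0$ we are done. Otherwise Theorem~\ref{theo:image} gives $P^{\chi''}_\C\ge\prod_k(1-q^k)^{-r}$, so it suffices to find an even surjection
\[
 M_n^{\chi'\chi''}\to\bigoplus_{a+b=n}M_a^{\chi'}\otimes M_b^{\chi''}.
\]

Let $E_a=H_a^{\chi'}\otimes H_b^{\chi''}$ and $X_a=\cA_n\otimes_{\cA_a\otimes\cA_b}E_a$. This is a free right $E_a$-module, with an even basis given by the minimal coset representatives. We apply the Mackey Theorem \cite[Th.~4.22]{Sav} twice. First, as a module over $\cA_1\otimes\cA_{n-1}$, the space $X_a$ has a filtration with at most two layers, killed by $\chi'(x_1)$ and $\chi''(x_1)$ respectively. So $H_n^{\chi'\chi''}$ acts on $X_a$ by matrices over $E_a$. Summing diagonal entries gives a map from $M_n^{\chi'\chi''}$ to the supercocenter $M_a^{\chi'}\otimes M_b^{\chi''}$ of $E_a$.

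Second, the joint eigenvalues of $x_1^2,\dotsc,x_n^2$ on $X_a$ are those on $E_a$, permuted by the coset representatives. By Lemma~\ref{lem:eigen}, the first $a$ eigenvalues on $E_a$ are integers and the last $b$ are transcendental. So there is a polynomial $e_a$ in the $x_j^2$ that projects $X_a$ onto $1\otimes E_a$ and kills $X_{a'}$ for $a'\ne a$. For $h\in\cA_a\otimes\cA_b$, the class of $he_a$ maps to $[h]$ in the summand indexed by $a$, and to zero in the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Sergeev}(a)]
We have $P^x_\C=\prod_k(1+\varpi q^k)$ by Lemma~\ref{lem:wreath}. Now apply Lemmas~\ref{lem:upper} and~\ref{lem:add}.
\end{proof}

\subsection{Level two}

In this subsection $\kk=\C$. For $u\in\C$, let $\fg_u$ be the Lie superalgebra with even basis $\ell_k$, odd basis $\eta_k$ ($k\ge1$), and brackets
\[
 [\eta_j,\eta_k]=0,\qquad[\eta_j,\ell_k]=(j+u)\eta_{j+k},\qquad[\ell_j,\ell_k]=(j-k)\ell_{j+k}.
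\]
Define
\[
 R_k=\sum_{a=1}^{k-1}\ell_{k-a}\eta_a,\qquad N(u)=U(\fg_u)\Big/\sum_kR_kU(\fg_u).
\]
This space is graded by the sum $n$ of the indices and by the number $j$ of $\eta$'s. Let $p(\cdot)$ be the partition function.

\begin{lem}\label{lem:Fock}
For all $u$, we have $\dim N(u)_{n,j}\ge p(n-j(j+1)/2)$.
\end{lem}

\begin{proof}
By semicontinuity we may take $u$ generic. Consider the space of semi-infinite wedges $\dotsb\wedge e_{h_2}\wedge e_{h_1}$ in symbols $e_h$, $h\in\Z$, which contain $e_h$ for all $h\ll0$. Let $\ell_k$ act on the right as the derivation $e_h\mapsto(h+u)e_{h+k}$, and let $\eta_k$ act by wedging with $e_k$ on the right. This defines a right $U(\fg_u)$-module. Let $v=\dotsb\wedge e_{-1}\wedge e_0$, and let $v[h\to a]$ be the result of replacing $e_h$ by $e_a$ in $v$. Then
\[
 vR_k=\sum_{h\le0}(h+u)\sum_{\substack{a,a'\ge1\\a+a'=h+k}}v[h\to a]\wedge e_{a'}=0,
\]
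because the inner summand is antisymmetric in $a$ and $a'$. So $vU(\fg_u)$ is a quotient of $N(u)$.

As $u\to\infty$, the operator $u^{-1}\ell_k$ tends to the shift $e_h\mapsto e_{h+k}$. By the boson--fermion correspondence \cite[Lecture~5]{KR}, the monomials in these commuting shifts, applied to $v\eta_1\dotsm\eta_j$, are linearly independent. So for generic $u$ the vectors $v\eta_1\dotsm\eta_j\ell_{\lambda_1}\ell_{\lambda_2}\dotsm$, with $\lambda$ a partition of $n-j(j+1)/2$, are linearly independent.
\end{proof}

\begin{prop}\label{prop:two}
If $\chi=x^2-\beta(i)$ with $i\in\N$, then
\[
 P_\C^\chi\ge\prod_{k\ge1}(1-q^k)^{-1}\sum_{j\ge0}\varpi^jq^{ij+j(j+1)/2}.
\]
\end{prop}

\begin{proof}
Let $U=U(\fg_0)$, and write $\xi_k$ for its odd generators. By \eqref{eq:Lie} we have a homomorphism $U\to C$. By Theorem~\ref{theo:Sergeev}(a) and the PBW theorem, the composite $U\to M^{x\chi}$ is bijective. By \eqref{eq:split} and \eqref{eq:Lie}, the class $\cyc{\chi c}k$ is the image of
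\begin{equation}\label{eq:rk}
 r_k=-\beta(i)\xi_k-2\sum_{a=1}^{k-1}\ell_{k-a}\xi_a=\big(k(k-1)-\beta(i)\big)\xi_k-2\sum_{a=1}^{k-1}\xi_a\ell_{k-a}.
\end{equation}

We claim that $M^\chi\cong U/\sum_kr_kU$. The kernel of $M_n^{x\chi}\to M_n^\chi$ consists of the classes $[\chi_1h]$ with $h\in H_n^{x\chi}$. As $\chi_1$ commutes with $\cA_1\otimes\cA_{n-1}$, such a class depends only on $h$ modulo supercommutators with $\cA_1\otimes\cA_{n-1}$. Apply the proof of Lemma~\ref{lem:wreath} to $\gr H_n^{x\chi}=(R/x^3R)\wr S_n$, conjugating only by permutations that fix $1$. The supercocenter of $R/x^3R$ is spanned by $c$ and $x$. So we may take $h=a_1\sigma_k\otimes y$, where $a\in R$ and $y$ is a tensor product of elements $c_1\sigma_l$ and $x_1\sigma_l$. Then $[\chi_1h]$ is zero for $a\in xR$. It is also zero for $a=1$, by Lemma~\ref{lem:rel}. For $a=c$ it is $r_k$ times a monomial in $U$. This proves the claim.

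Embed $\fg_i$ in $\fg_0$ by $\ell_k\mapsto\ell_k$ and $\eta_k\mapsto\xi_{k+i}$. The PBW theorem gives $U=\Lambda(\xi_1,\dotsc,\xi_i)\,U(\fg_i)$, and identifies the right $U$-module $\bar U=U/\sum_{b\le i}\xi_bU$ with $U(\fg_i)$. By \eqref{eq:rk}, the image of $r_k$ in $\bar U$ is zero for $k\le i$. For $k>i$ it is
\[
 \big(k(k-1)-\beta(i)\big)\xi_k-2\sum_{a=i+1}^{k-1}\xi_a\ell_{k-a}=-2\sum_{a=i+1}^{k-1}\ell_{k-a}\xi_a=-2R_{k-i},
\]
since $2\sum_{a=i+1}^{k-1}a=k(k-1)-\beta(i)$. For $1\le b\le i$, we have in $\bar U$
\[
 R_{k-i}\,\xi_b=-\sum_{a=i+1}^{k-1}\ell_{k-a}\xi_b\xi_a=b\sum_{\substack{a,a'>i\\a+a'=k+b}}\xi_{a'}\xi_a=0.
\]
So the image of $\sum_kr_kU$ in $\bar U$ is $\sum_kR_kU(\fg_i)$. Hence $N(i)$ is a quotient of $M^\chi$, with $N(i)_{n,j}$ lying in degree $n+ij$ and parity $j$. Lemma~\ref{lem:Fock} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Sergeev}(b)]
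The monomials span by Lemma~\ref{lem:upper}. The matching lower bound is given by Theorem~\ref{theo:image} if $i=\infty$, and by Proposition~\ref{prop:two} and Lemma~\ref{lem:add} otherwise.
\end{proof}

\subsection{Consequences}

Here $Z_n^\circ$ is the algebra of symmetric polynomials in $x_1^2,\dotsc,x_n^2$. In level $2m$ it accounts for the term $j=0$ of \eqref{eq:main}, by Theorem~\ref{theo:image}. The terms $j=1$ and $j=2$ give the following.

\begin{cor}\label{cor:Sergeev}
Let $\chi=g(x^2)$, and let $i$ be as in Theorem~\ref{theo:Sergeev}. Then $Z(H_n)=Z_n^\circ$ if and only if $n\le i$. The even part of $Z(H_n)$ equals $Z_n^\circ$ if and only if $n\le2i+2$.
\end{cor}

\begin{eg}
For $\chi=x^2$ and $n=3$, the even center has dimension $4$ and the odd center has dimension $2$. The symmetric polynomials in the $x_j^2$ span a space of dimension $3$.
\end{eg}

The additional central elements do not produce additional blocks. The odd level case of the next result is in \cite{Ruf}.

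\begin{cor}
In even level, every even central idempotent of $H_n$ lies in $Z_n^\circ$. Thus two simple modules lie in the same superalgebra block if and only if the symmetric polynomials in $x_1^2,\dotsc,x_n^2$ act on them by the same character.
\end{cor}

\begin{proof}
Let $\tilde H$ be the cyclotomic quotient over $\kk[[\epsilon]]$ defined by $g(x^2-\epsilon)$. An even central idempotent $e$ lifts to an even idempotent $\tilde e\in\tilde H$. By Nakayama's Lemma, $\tilde e\tilde H(1-\tilde e)=(1-\tilde e)\tilde H\tilde e=0$, so $\tilde e$ is central. Over an algebraic closure of $\kk((\epsilon))$ we have $i=\infty$, so $\tilde e$ is a linear combination of the $m_\mu$. The $m_\mu$ are independent modulo $\epsilon$, so the coefficients lie in $\kk[[\epsilon]]$. Now reduce modulo $\epsilon$.
\end{proof}

\section{The surjectivity criterion}\label{sec:criterion}

In this section we return to arbitrary $F$ and compute $\kappa$.

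\subsection{Reduction to blocks}

Write $F=F^\flat\times F_1\times\dotsb\times F_s$, where the $F_j$ are simple superalgebras and $F^\flat$ has no simple direct factor. If $e$ is the identity of one of these factors, then $\psi(e)=e$. So $e^{\otimes n}$ is central in $\cA_n$, and $e^{\otimes n}H_n^\chi(F)=H_n^{\chi e}(Fe)$. Since $\tau_{we}=\tau_w(e^{\otimes k}\,\cdot\,)$, the invariant $\kappa$ of $F$ is the minimum of those of the factors.

Each $F_j$ is either $\End(V)$ for a superspace $V$ (type $\mathtt M$) or $\Mat_p(\kk)\otimes\Cl$ (type $\mathtt Q$). A change of trace amounts to replacing $x$ by $xu$ for an even unit $u$; see \cite[Lem.~3.2]{Sav}. So on $F_j$ we may use the supertrace in type $\mathtt M$, and the product of the matrix trace with the trace of $\Cl$ in type $\mathtt Q$. The component of $\chi$ then becomes, up to a unit, a monic polynomial $\chi^{(j)}\in\kk[x]$. In type $\mathtt Q$ and even level, we write $\chi^{(j)}=g_j(x^2)$.

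\begin{theo}[Surjectivity criterion]\label{theo:criterion}
The map $Z(\cA_n(F))\to Z(H_n^\chi(F))$ is surjective for all $n\le N$ if and only if the following hold for all $1\le k\le N$.
\begin{enumerate}
\item Multiplication by the constant term $\alpha_0$ of $\chi$ is injective on $W_k\cap F^\flat$, where $W_k$ is as in \eqref{eq:W}.
\item If $d$ is even, then $g_j(k(k-1))\ne0$ for every factor $F_j$ of type $\mathtt Q$.
\end{enumerate}
\end{theo}

\subsection{Proof of the criterion}

By a \emph{Casimir pair} we mean a tensor $\sum_b\alpha(b)\otimes\alpha'(b^\vee)$, where $\alpha,\alpha'$ are automorphisms of the underlying ungraded algebra $F$. Let $\varphi$ be the ungraded Nakayama automorphism, so that $\tr(fg)=\tr(g\varphi(f))$. Since $\sum_bb^\vee\otimes b=\sum_bb\otimes\varphi(b^\vee)$, the flip of a Casimir pair is again one.

\begin{lem}\label{lem:Casimir}
Suppose $F=F^\flat$. If the four tensor factors of two Casimir pairs are multiplied in any order, with arbitrary fixed elements of $F$ between them, the result is zero.
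\end{lem}

\begin{proof}
Let $\rad$ be the radical of $F$, and let $\soc=\{f\mid\tr(\rad\cdot f)=0\}$ be its socle. Both are ideals stable under automorphisms, and $\rad\cdot\soc=0$. A simple projective $F$-module is injective and so gives a simple direct factor. Hence $\soc\subseteq\rad$ and $\soc^2=0$.

Put $h(f)=\sum_b\alpha(b)f\alpha'(b^\vee)$. We claim that
\begin{equation}\label{eq:handle}
 h(F)\subseteq\soc\qquad\text{and}\qquad h(\rad)=0.
\end{equation}
We may assume $\alpha'=\mathrm{id}$. Then $\tr(gh(f))$ is the trace of the linear operator $b\mapsto\varphi(g\alpha(b)f)$ on $F$. This operator is nilpotent if $f$ or $g$ lies in $\rad$, and the claim follows.

If the two pairs are side by side or nested, the lemma follows at once from \eqref{eq:handle}. If they interlace, it suffices to prove that
\[
 \Gamma=\sum_{a,b\in B}\alpha(a)f\gamma(b)\otimes\alpha'(a^\vee)f'\gamma'(b^\vee)
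\]
lies in $\soc\otimes\soc$, for automorphisms $\alpha,\alpha',\gamma,\gamma'$ and $f,f'\in F$. Apply the functional $\lambda_g=\tr(\gamma'^{-1}(g\,\cdot\,))$ to the second factor, and sum over $b$. With $\delta=\gamma\varphi\gamma'^{-1}$, the result is
\[
 \sum_a\alpha(a)\,f\,\delta\big(g\,\alpha'(a^\vee)f'\big).
\]
By \eqref{eq:handle}, this lies in $\soc$ for all $g$, and it vanishes for $g\in\rad$. The $\lambda_g$ exhaust $F^*$, and those with $g\in\rad$ exhaust the annihilator of $\soc$. So $\Gamma\in\soc\otimes\soc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:criterion}]
By Proposition~\ref{prop:kappa}, we must decide when $\kappa>N$, and we may treat each factor of $F$ separately. A factor of type $\mathtt M$ is symmetric, so it has $\kappa=\infty$ by Corollary~\ref{cor:coprime}. For a factor of type $\mathtt Q$, we have an isomorphism
\[
 \cA_n(\Mat_p(\kk)\otimes\Cl)\cong\Mat_p(\kk)^{\otimes n}\otimes\cA_n(\Cl),\qquad x_h\mapsto1\otimes x_h,\quad s_h\mapsto P_h\otimes s_h,
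\]
where $P_h$ is the permutation matrix exchanging the factors $h$ and $h+1$. So $\kappa>N$ is equivalent to (b), by Corollaries~\ref{cor:coprime} and~\ref{cor:Sergeev}.

Now let $F=F^\flat$ and $w\in W_k$, and put $X=\rho(x_1)$. We have $\tau_w(I_k)=0$ if and only if
\[
 \sum_{r=0}^d\tau_w\big(X^r(\alpha_r)_1\,y\big)=0\qquad\text{for all }y\in F\wr S_k.
\]
We show that the terms with $r\ge1$ vanish.

Let $r\ge2$. Then $X^r(\alpha_r)_1y$ is a combination of elements $t_{h,j}t_{h',j'}\mathbf f\pi$, with $\mathbf f$ a homogeneous pure tensor. By \eqref{eq:collapse}, the value of $\tau_w$ on such an element is zero or is the trace of a product containing two Casimir pairs, apart from Koszul signs. These signs depend only on the parities of the two summation indices. Any such function is a linear combination of characters of $\Z_2\times\Z_2$, and each character can be absorbed by composing with the parity automorphism. So the value is zero by Lemma~\ref{lem:Casimir}.

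Let $r=1$. If $w'\in W_k$ has $\psi$-eigenvalue $\zeta$, then $w'\in F^{(1-kd)}$ and $\alpha_1\in F_\psi^{(d-1)}$ give
\[
 \alpha_1w'=w'\alpha_1=\zeta^{d-1}\alpha_1w'=\zeta^{-1}\alpha_1w'.
\]
As $\zeta\ne1$, we get $\alpha_1W_k=0$. The element $(\alpha_1)_1$ commutes with $X$, and $\alpha_1F=F\alpha_1$. So \eqref{eq:collapse} shows that this term lies in $\tr(F\alpha_1w)=0$.

Likewise, the values of the term $r=0$, as $y$ varies, form the set $\tr(F\alpha_0w)$. Hence $\tau_w(I_k)=0$ if and only if $\alpha_0w=0$, and $\kappa>N$ is equivalent to (a).
\end{proof}

\begin{cor}
If $\alpha_0$ is invertible and $F$ has no simple direct factor of type $\mathtt Q$, then the $m_\mu$ form a basis of $Z(H_n)$ for all $n$.
\end{cor}

\begin{eg}[Taft algebra]
Let $F$ be generated by even elements $g,y$ with $g^\theta=1$, $y^\theta=0$, and $yg=\omega gy$, where $\omega$ is a primitive $\theta$-th root of unity and $\theta\ge2$. Then $F=F^\flat$, $\psi(g)=\omega g$, and $\psi(y)=y$; see \cite[Ex.~2.3]{Sav}. One finds that $F^{(j)}=y^{\theta-1}\kk[g]$ if $j\equiv1\pmod\theta$. Otherwise $F^{(j)}=\kk y^a$, where $0\le a<\theta$ and $a\equiv-j$. So $W_k\ne0$ exactly when $\gcd(d,\theta)>1$ and $\theta\mid kd$. Thus \eqref{eq:map} is surjective for all $n$ if $\gcd(d,\theta)=1$, or if $\theta\mid d$ and $\alpha_0\ne0$. In all other cases surjectivity first fails at $n=\theta/\gcd(d,\theta)$.
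\end{eg}

\begin{rem}\label{rem:semisimple}
Let $F=F'\times F''$, with identities $e'$ and $e''$. The idempotent $\sum_ae'^{\otimes a}\otimes e''^{\otimes(n-a)}$ generates $H_n(F)$ as an ideal, since every tensor product of copies of $e'$ and $e''$ is conjugate to one of its summands. By Theorem~\ref{theo:Savage}(a) and $t_{1,2}(e'\otimes e'')=0$, the corresponding corner algebra is $\bigoplus_aH_a(F')\otimes H_{n-a}(F'')$. So the series $\sum_n\gdim Z(H_n)q^n$ is multiplicative in $F$. Our results therefore determine it for every semisimple $F$ and every $\chi$, and more generally whenever condition (a) of Theorem~\ref{theo:criterion} holds for all $k$.
\end{rem}

\section{Future directions}\label{sec:future}

\subsection{The remaining case}
Suppose that condition (a) of Theorem~\ref{theo:criterion} fails for some $k$. We have determined the image of \eqref{eq:map} for all $n$, and the first $n$ for which it is a proper subalgebra. We have not determined the dimension of $Z(H_n)$ for larger $n$, nor whether surjectivity fails for each such $n$.

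\subsection{Hecke--Clifford algebras}
It is natural to ask whether \eqref{eq:main} has an analog for the nondegenerate cyclotomic Hecke--Clifford algebras. It would also be interesting to describe the multiplication of the central elements counted by the terms $j\ge1$.

\end{document}
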